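\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

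\begin{document}
\title[A sharp mild rough Gronwall lemma]{A sharp mild rough Gronwall lemma and moments of the Jacobian for non-autonomous evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gronwall inequality with optimal growth rate for non-autonomous parabolic rough partial differential equations. The driver may have any H\"older exponent $\gamma\in(0,1]$, and the diffusion coefficient may lose any amount $\sigma<\gamma$ of spatial regularity. For bounded nonlinear diffusion coefficients, the solution grows polynomially and its Jacobian exponentially in one partition number of the driver. For fractional Brownian motion with $H\in(1/4,1/2]$, it follows that the Jacobian has all moments in the whole range $\sigma<H$. Its logarithm has a Weibull upper tail with exponent $1+2H-2\sigma$, and we construct linear equations which attain this exponent.
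\end{abstract}
\maketitle

\noindent{\bf Keywords}: rough evolution equations, Gronwall inequality, Jacobian, Weibull tails.\\
{\bf Mathematics Subject Classification (2020)}: 60L20, 60L50, 60G22, 37H15.

\tableofcontents

\section{Introduction}

This paper is concerned with the growth of mild solutions of
\begin{equation}\label{eq}
\dd u_t=[A(t)u_t+F(t,u_t)]\,\dd t+G(t,u_t)\,\dd\X_t,\qquad u_0\in E_\alpha,\quad t\in[0,1],
\end{equation}
and of their linearization, the Jacobian. The equation is posed on a scale of Banach spaces $(E_\beta)$, the rough path $\X$ is $\gamma$-H\"older, and $G$ loses $\sigma<\gamma$ units of regularity. For $\gamma>1/3$ the local theory is developed in \cite{GH,GHN} and the global one in \cite{HN}; see \cite{VF} for rough paths with three levels. Gerasimovi\v cs and Hairer \cite{GH} raised the problem of moment bounds for the solution and the Jacobian under Gaussian noise. In finite dimensions this problem was solved by Cass, Litterer and Lyons \cite{CLL}.

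Our starting point is the mild rough Gronwall lemma of Blessing Neam\c tu, Ghani Varzaneh and Seitz \cite[Lemma 4.2, Corollary 4.6]{BGS}, which covers $\gamma>1/3$ and bounded $G$. It bounds the solution by the exponential of a power of the H\"older norm of $\X$. For the Jacobian, the exponent is a polynomial in that norm and in the norm of the solution. Combined with moment bounds for the solution, obtained by the method of Ghani Varzaneh and Riedel \cite{GVR}, this yields moments of the \emph{logarithm} of the Jacobian. That is enough for the multiplicative ergodic theorem, but it does not make the Jacobian integrable. Moreover, for fractional Brownian motion (fBm) the noise hypothesis of \cite{BGS} requires $\sigma<H-1/4$. Blessing Neam\c tu and Ghani Varzaneh \cite{BGV} obtained moments of the solution for linear $G$, $\gamma\in(1/4,1/2)$ and $\sigma<\gamma$. We know of no earlier proof that the Jacobian itself has moments for nonlinear $G$ in this framework, and of no lower bound showing the effect of $\sigma$.

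Our estimates involve a single number $N_\sigma$, the least $N$ for which $[0,1]$ can be cut into at most $N$ intervals on which the $\gamma$-H\"older norm of $\X$ is at most $N^{\gamma-\sigma}$. Let $0<\sigma<\gamma\le1$ and $n=\lfloor1/\sigma\rfloor$. For a class of nonlinear coefficients containing the bounded and the linear ones, Theorem \ref{thm:gronwall} gives global well-posedness and
\[
\sup_t|u_t|_\alpha\le e^{CN_\sigma}(1+|u_0|_\alpha).
\]
If $G$ is bounded, then the solution and the Jacobian $\psi$ satisfy (Theorems \ref{thm:gronwall} and \ref{thm:jac})
\[
\sup_t|u_t|_\alpha\le C\big(|u_0|_\alpha+N_\sigma^{1-\sigma}\big),\qquad
\sup_{s\le t}\|\psi_{t,s}\|_{\cL(E_\alpha)}\le\exp\big(C(N_\sigma+|u_0|_\alpha^{1/(n\sigma)})\big).
\]
For fBm with $H\in(1/4,1)$ and every $\sigma<H$ we show that
\[
\PP(N_\sigma>x)\le Ce^{-cx^\vartheta},\qquad\vartheta=\min\{1+2H,2\}-2\sigma .
\]
Hence the Jacobian has all moments whenever $\sigma<\min\{H,1/2\}$. This needs no assumption on the coefficients beyond those of \cite{BGS} (Corollary \ref{cor:BGS}). Theorem \ref{thm:sharp} gives linear equations with a matching lower tail. Thus the Gronwall rate, the exponent $\vartheta$ and the threshold $1/2$ are all optimal.

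The main difficulty is the Jacobian. A large solution oscillates quickly in $E_\alpha$, so the coefficients of the linearized equation are irregular, and the usual step size destroys integrability. We overcome this by giving large weights to the weak norms of the linearized solution. We combine these weights with an inequality of Landau--Kolmogorov type, which shows that a bounded $G$ depends on its argument only through a weak norm. On the probabilistic side we follow \cite{CLL} in using partitions and Borell's inequality. H\"older-type variants of their partitions appear in \cite{Duc,GVR}. We work with plain H\"older norms, which is possible because the Cameron--Martin norm localizes in time, as in \cite{FV06}. Our lower bound uses rapidly oscillating Cameron--Martin paths, the mechanism behind the finite-dimensional lower tails of \cite{BG,BGW}.

Two limitations should be stated. For a fixed bounded $G$ we do not claim that $\vartheta$ is the exact exponent; see Remark \ref{rem:smooth}. Also, our noise hypothesis covers the examples of \cite{BGS}, but we do not derive it from the abstract hypothesis made there.

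Section \ref{sec:pre} fixes the setting, and Section \ref{sec:loc} contains the sewing lemma and local well-posedness. The Gronwall inequalities are proved in Section \ref{sec:gron} and applied to Gaussian noise in Section \ref{sec:gauss}. Section \ref{sec:ex} gives the examples showing optimality.

\section{Preliminaries. Rough paths and parabolic evolution families}\label{sec:pre}

Fix $0<\sigma<\gamma\le1$ and put $n=\lfloor1/\sigma\rfloor$, so that $n\sigma\le1<(n+1)\sigma$. For $s\le t$ we always write $\tau=t-s$. Constants $C$ depend only on the parameters and on the constants in the assumptions. In particular they do not depend on $\X$ or on the initial datum.

Let $(E_\beta,|\cdot|_\beta)$ be a scale of Banach spaces with dense continuous embeddings $E_{\beta'}\subset E_\beta$ for $\beta\le\beta'$. We assume the interpolation inequality $|x|_{(1-\theta)\beta+\theta\beta'}\le C|x|_\beta^{1-\theta}|x|_{\beta'}^\theta$. Set
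\[
V_l=E_{\alpha-l\sigma},\qquad\|\cdot\|_l=|\cdot|_{\alpha-l\sigma},\qquad0\le l\le n+1.
\]
The operators $A(t)$ enter only through their evolution family $U$. The following estimates hold under the Kato--Tanabe conditions used in \cite{BGS}.
\begin{itemize}
\item[\bf(A)] For $\alpha-(n+1)\sigma\le\beta\le\beta'\le\alpha$, the family $U$ is strongly continuous on $E_\beta$, and
\[
|U_{t,s}x|_{\beta'}\le C\tau^{\beta-\beta'}|x|_\beta,\qquad|(U_{t,s}-\Id)x|_\beta\le C\tau^{\beta'-\beta}|x|_{\beta'},
\]
the second estimate for $\beta'-\beta\le1$.
\item[\bf(F)] For some $\delta\in[0,1)$, the map $F:[0,1]\times E_\alpha\to E_{\alpha-\delta}$ is strongly measurable in $t$ and Lipschitz in $x$ with constant $C_F$, and $|F(t,0)|_{\alpha-\delta}\le C_F$.
\end{itemize}

The rough path $\X=(X^w_{st})_{|w|\le n}$ is indexed by words in the letters $1,\dots,d$. It satisfies $X^\emptyset=1$ and Chen's relation. If $n\ge3$ we assume that it is weakly geometric, that is, it satisfies the shuffle relations. We put
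\[
\|\X\|_{\gamma;I}=\max_{1\le|w|\le n}\ \sup_{s<t\text{ in }I}\frac{|X^w_{st}|^{1/|w|}}{\tau^\gamma},\qquad\|\X\|_\gamma=\|\X\|_{\gamma;[0,1]}<\infty.
\]
Levels above $1/\gamma$ are given by Lyons' extension theorem and change these norms by at most a constant factor \cite[Chapter 9]{FV}.

\begin{definition}
For $0\le\kappa<\gamma$, let $N_\kappa$ be the least integer $N\ge1$ such that $[0,1]$ has a partition into at most $N$ intervals $I$ with $\|\X\|_{\gamma;I}\le N^{\gamma-\kappa}$.
\end{definition}

The trivial partition gives $N_\kappa\le1+\|\X\|_\gamma^{1/(\gamma-\kappa)}$, and Chen's relation gives $\|\X\|_\gamma\le N_\kappa^2$.

A \emph{jet} of order $l$ in a Banach space is a family $Y=(Y^w)_{|w|<l}$. We call $Y^\emptyset$ its \emph{base point} and the other components its \emph{coefficients}. We identify $Y$ with $\sum_wY^ww$, and we multiply words by the shuffle product $\sh$, discarding words of length at least $l$. For a smooth map $f$ and scalars $g=(g^v)$ with $g^\emptyset=1$, set
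\[
f(Y)=\sum_{k<l}\frac1{k!}D^kf(Y^\emptyset)\big[(Y-Y^\emptyset)^k\big],\qquad(\Gamma_gY)^w=\sum_{v:\,|vw|<l}Y^{vw}g^v.
\]
Thus $f(Y)^w$ is a linear combination of terms $D^kf(Y^\emptyset)[Y^{w_1},\dots,Y^{w_k}]$, where the words $w_j$ are nonempty and have total length $|w|$.

\begin{definition}
Let $Y$ be a path of jets of order $n$ on an interval $I$, and put $Y^w=0$ for $|w|=n$. For $|w|<l\le n$ let $R^{w,l}_{st}(Y)=Y^w_t-\sum_{|vw|<l}Y_s^{vw}X^v_{st}$. For $\lambda\ge1$ define
\[
\tn Y_{\lambda,I}=\max_{0\le l\le n}\Big(\max_{|w|\le l}\lambda^{(l-|w|)\sigma}\sup_t\|Y^w_t\|_l+\max_{|w|<l}\sup_{s<t}\frac{\|R^{w,l}_{st}(Y)\|_l}{\tau^{(l-|w|)\sigma}}\Big).
\]
We call $Y$ \emph{controlled} if this is finite. The norm $\tn\cdot'_{\lambda,I}$, used for integrands, is defined with $\|\cdot\|_{l+1}$ in place of $\|\cdot\|_l$. We omit $I$ when it is clear.
\end{definition}

For $n=2$, the norm $\tn\cdot_1$ agrees with the norm of $\mathcal D^\sigma_{\X,\alpha}$ in \cite{GHN,BGS} up to a factor $C(1+\|\X\|_\gamma)$. For a similar hierarchy of spaces at higher order, see \cite{BGV}. Chen's relation gives $R^{\cdot,l}_{st}=\sum_k\Gamma_{\X_{t_{k+1}t}}R^{\cdot,l}_{t_kt_{k+1}}$ for every partition $(t_k)$ of $[s,t]$. Hence, if $I$ is cut into $M$ intervals $I_k$,
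\begin{equation}\label{concat}
\tn Y_{1,I}\le CM(1+\|\X\|_\gamma)^n\max_k\tn Y_{1,I_k}.
\end{equation}

We need the following form of the standard composition estimate.

\begin{lemma}\label{lem:comp}
Let $1\le l\le n$ and $\rho\le1$. Let $g$ be a dilation of an increment of $\X$ with $|g^v|\le\rho^{|v|}$. Let $Y,\tilde Y$ be jets of order $l$ with coefficients bounded by $M$ and with $|\tilde Y^w-(\Gamma_gY)^w|\le a\rho^{l-|w|}$. Suppose that $f,Df,\dots,D^{l-1}f$ are Lipschitz with constant $L$ on an open ball containing the base points of $Y$, $\tilde Y$ and $\Gamma_gY$. Then
\[
|f(\tilde Y)^w-(\Gamma_gf(Y))^w|\le C_ML(1+a)\rho^{l-|w|},\qquad|w|<l.
\]
\end{lemma}

\begin{proof}
The component $f(\tilde Y)^w$ involves only the $\tilde Y^v$ with $|v|\le|w|$. So replacing $\tilde Y$ by $\Gamma_gY$ costs at most $C_MLa\rho^{l-|w|}$.

Let $p$ be the Taylor polynomial of $f$ at $Y^\emptyset$ of degree $l-1$. The base point of $\Gamma_gY$ is within $C_M\rho$ of $Y^\emptyset$, so $|D^k(f-p)|\le C_ML\rho^{l-k}$ at that point. Replacing $f(\Gamma_gY)^w$ by $p(\Gamma_gY)^w$ therefore costs $C_ML\rho^{l-|w|}$. Finally,
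\[
p(\Gamma_gY)=\sum_{k<l}\frac1{k!}\sum_{w_1,\dots,w_k\ne\emptyset}D^kf(Y^\emptyset)[Y^{w_1},\dots,Y^{w_k}]\ \Gamma_gw_1\sh\cdots\sh\Gamma_gw_k.
\]
If $\sum|w_j|<l$, the last product equals $\Gamma_g(w_1\sh\cdots\sh w_k)$ by the shuffle relations, which are not needed when $l\le2$. These terms add up to $\Gamma_gf(Y)$. In every other term, the word $w$ has a coefficient of size $O(\rho^{\sum|w_j|-|w|})=O(\rho^{l-|w|})$.
\end{proof}

We call a path $B$ of operator-valued jets \emph{$(\lambda,M)$-tame} if, for $0\le l\le n$,
\[
\|B^w_t\|_{\cL(V_l,V_{l+1})}\le M\quad(|w|\le l),\qquad
\|R^{w,l}_{st}(B)\|_{\cL(V_l,V_{l+1})}\le M\lambda^{l\sigma}\tau^{(l-|w|)\sigma}\quad(|w|<l).
\]

\begin{lemma}\label{lem:prod}
Suppose that $\lambda|I|\le1$ and $|X^v_{st}|\le\tau^{|v|\sigma}$ on $I$. If $B$ is $(\lambda,M)$-tame, then $\tn{BY}'_\lambda\le CM\tn Y_\lambda$.
\end{lemma}

\begin{proof}
We may take $M=\tn Y_\lambda=1$. Fix $l$. The components $\lambda^{-|w|\sigma}B^w$ and $\lambda^{(l-|w|)\sigma}Y^w$, $|w|\le l$, are bounded by $1$ in $\cL(V_l,V_{l+1})$ and $V_l$ respectively. This gives the supremum bounds. Put $g^v=\lambda^{|v|\sigma}X^v_{st}$ and $\rho=(\lambda\tau)^\sigma$. With respect to $g$, the remainders of these rescaled jets are at most $\rho^{l-|w|}$. Lemma \ref{lem:comp}, applied to the bilinear map $(B,y)\mapsto By$, gives $\lambda^{(l-|w|)\sigma}\|R^{w,l}_{st}(BY)\|_{l+1}\le C\rho^{l-|w|}$.
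\end{proof}

\section{Existence of local solutions}\label{sec:loc}

\subsection{The sewing lemma}
Let $\Lambda\ge1$. We call an interval $I$ \emph{$\Lambda$-short} if $|I|\le1/\Lambda$ and $\|\X\|_{\gamma;I}\le\Lambda^{\gamma-\sigma}$. On such an interval,
\[
|X^w_{st}|\le\omega(\tau)\tau^{|w|\sigma}\quad(w\ne\emptyset),\qquad\text{where }\omega(\tau)=(\Lambda\tau)^{\gamma-\sigma}\le1.
\]
For an integrand $Z=(Z_1,\dots,Z_d)$ put $\Xi_{st}=\sum_i\sum_{|w|<n}Z^w_{i,s}X^{wi}_{st}$. The next lemma is a version of the mild sewing lemma of \cite{GHN}.

\begin{lemma}\label{lem:sew}
Let $I$ be $\Lambda$-short and $\tn Z'_1<\infty$. As the mesh of a partition $\pi$ of $[s,t]\subset I$ tends to zero, $\sum_{[a,b]\in\pi}U_{t,a}\Xi_{ab}$ converges in $V_{n+1}$. Its limit $\int_s^tU_{t,r}Z_r\,\dd\X_r=U_{t,s}\Xi_{st}+\cR_{st}$ satisfies
\[
\|\cR_{st}\|_l\le C\tn Z'_1\,\omega(\tau)\tau^{l\sigma},\qquad0\le l\le n+1.
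\]
\end{lemma}

\begin{proof}
Let $\tn Z_1'=1$ and $a\le m\le b\le t$. By Chen's relation, $U_{t,a}\Xi_{am}+U_{t,m}\Xi_{mb}-U_{t,a}\Xi_{ab}=U_{t,m}D_{amb}$, where
\[
D_{amb}=U_{m,a}\sum_{i,w}R^{w,n}_{am}(Z_i)X^{wi}_{mb}+(\Id-U_{m,a})\Xi_{mb}.
\]
By (A) we have $\|(\Id-U_{m,a})Z^w_{i,m}\|_{n+1}\le C(m-a)^{(n-|w|)\sigma}$. Hence $\|D_{amb}\|_{n+1}\le C\omega(b-a)(b-a)^{(n+1)\sigma}$. Since $(n+1)\sigma>1$, the classical sewing lemma \cite[Chapter 4]{FH} gives convergence.

The error $\cR_{st}$ is the sum of $U_{t,m}D_{amb}$ over all dyadic subintervals $[a,b]$ of $[s,t]$, with $m$ the midpoint. By (A), the intervals of length $h=2^{-j}\tau$ contribute in $V_l$ at most
\[
C\omega(h)h^{l\sigma}\sum_{k\le2^j}k^{-(n+1-l)\sigma}\le C\omega(h)\tau^{l\sigma}\sum_{k\ge1}k^{-(n+1)\sigma}.
\]
It remains to note that $\sum_j\omega(2^{-j}\tau)\le C\omega(\tau)$.
\end{proof}

Every interval is a finite union of short ones if $\Lambda$ is large, so the integral is defined on any interval. On $I=[a,b]$, let $y=\cM(x,f,Z)$ be the path of jets given by
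\[
y^\emptyset_t=U_{t,a}x+\int_a^tU_{t,r}f_r\,\dd r+\int_a^tU_{t,r}Z_r\,\dd\X_r,\qquad y^{wi}=Z_i^w\quad(|wi|<n).
\]
We also put $[x]_\lambda=\max_{l\le n}\lambda^{l\sigma}\|x\|_l$.

\begin{lemma}\label{lem:M}
There are constants $K,\Lambda_0,C$ with the following property. Write $\langle Y\rangle_\lambda=\tn Y_\lambda+K\sup_t\|Y_t^\emptyset\|_0$. Let $\Lambda\ge\Lambda_0$ and $1\le\lambda\le\Lambda$, and let $I$ be $\Lambda$-short. Suppose that $|f_t|_{\alpha-\delta}\le C_F(c+\|Y^\emptyset_t\|_0)$ for some $c\ge0$ and some controlled $Y$. Then $y=\cM(x,f,Z)$ has a base point which is continuous in $V_0$, and
\[
\langle y\rangle_\lambda\le C\big([x]_\lambda+c+\tn Z'_\lambda\big)+\tfrac14\langle Y\rangle_\lambda.
\]
\end{lemma}

\begin{proof}
Put $z=\tn Z'_\lambda$ and $\varphi=\sup_t|f_t|_{\alpha-\delta}$. The coefficients of $y$ contribute at most $Cz$ to $\tn y_\lambda$, because $R^{wi,l}(y)=R^{w,l-1}(Z_i)$.

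Let $\cI_{st}=y^\emptyset_t-U_{t,s}y^\emptyset_s$ be the sum of the two integrals over $[s,t]$, and let $l\le n$. The drift integral has $V_l$-norm at most $C\varphi\tau^{\min\{1,1-\delta+l\sigma\}}\le C\varphi\tau^{l\sigma}$. If $|wi|\ge l$, then $\|U_{t,s}Z_{i,s}^wX^{wi}_{st}\|_l\le Cz\omega(\tau)\tau^{l\sigma}$. If $|wi|<l$, the same bound holds with $U_{t,s}-\Id$ in place of $U_{t,s}$, and moreover $\|Z_{i,s}^wX^{wi}_{st}\|_l\le z\lambda^{-l\sigma}$. Together with Lemma \ref{lem:sew}, this gives
\[
\|\cI_{st}\|_0\le C\big(z\omega(\tau)+\varphi\tau^{1-\delta}\big),\qquad
\Big\|\cI_{st}-\sum_{|wi|<l}Z_{i,s}^wX_{st}^{wi}\Big\|_l\le C(z+\varphi)\tau^{l\sigma},
\]
and $\|\cI_{st}\|_l\le C(z+\varphi)\lambda^{-l\sigma}$. The first estimate and the strong continuity of $U$ give continuity. Since $\|(U_{t,s}-\Id)y^\emptyset_s\|_l\le C\tau^{l\sigma}\|y_s^\emptyset\|_0$, we obtain
\[
\sup_t\|y^\emptyset_t\|_0\le C_1([x]_\lambda+z+\Lambda^{\delta-1}\varphi),\qquad\tn y_\lambda\le C_1([x]_\lambda+z+\varphi).
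\]
Choose $K=8C_1C_F$, and then $\Lambda_0$ with $K\Lambda_0^{\delta-1}\le1$.
\end{proof}

\subsection{Local well-posedness}
Our regularity assumption on $G=(G_1,\dots,G_d)$ is the following.
\begin{itemize}
\item[\bf(G1)] For $0\le l\le n$, the map $G_i(t,\cdot):V_l\to V_{l+1}$ is $n$ times Fr\'echet differentiable. On bounded subsets of $V_l$, the derivatives $D^kG_i$, $0\le k\le n$, are bounded, Lipschitz in $x$ and $n\sigma$-H\"older in $t$, uniformly in the other variable.
\end{itemize}
For nonempty words define recursively $G_{iw}=DG_w\,G_i$. If $|w|\le n$ and $l+|w|\le n+1$, then $G_w(t,\cdot)$ is a $C^1$ map from $V_l$ to $V_{l+|w|}$.

\begin{definition}
A \emph{solution} of \eqref{eq} is a controlled path $u$ whose base point is continuous in $V_0$ and which satisfies $u=\cM(u_0,F(\cdot,u^\emptyset),G(\cdot,u))$. We also write $u_t$ for the base point.
\end{definition}

For $n=2$ this is the notion of \cite{GHN,BGS}. For $\eps>0$, the substitution
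\[
(G,X^w,u^w)\mapsto(\eps G,\eps^{-|w|}X^w,\eps^{|w|}u^w)
\]
maps solutions to solutions and leaves the base point unchanged. We call it \emph{$\eps$-normalization}.

\begin{theorem}\label{thm:loc}
Assume {\rm(A), (F)} and {\rm(G1)}. Then solutions are unique, and a solution exists on an interval whose length is bounded below in terms of $|u_0|_\alpha$ and $\|\X\|_\gamma$. Every solution satisfies $u^w_t=G_w(t,u_t)$ and $G_i(t,u_t)^w=G_{wi}(t,u_t)$.
\end{theorem}

\begin{proof}
Let $\langle Y\rangle_1\le R$ on a short interval. At each level $l$, apply Lemma \ref{lem:comp} with $\rho=\tau^\sigma$ to $G_i(s,\cdot)$ and to $DG_i(s,\cdot)$. Changing the time argument from $s$ to $t$ costs $C_R\tau^{n\sigma}$. Thus $\tn{G(\cdot,Y)}'_1\le C_R$, and $DG(\cdot,Y)$ is $(1,C_R)$-tame. Differentiating the definition of composition gives the identity of jets
\begin{equation}\label{mvt}
G(\cdot,Y)-G(\cdot,\tilde Y)=\Big(\int_0^1DG\big(\cdot,\tilde Y+r(Y-\tilde Y)\big)\,\dd r\Big)(Y-\tilde Y).
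\end{equation}
By Lemma \ref{lem:prod}, the map $Y\mapsto G(\cdot,Y)$ is therefore Lipschitz on the ball of radius $R$.

Take $R$ large in terms of $|u_0|_\alpha$, and normalize with $\eps$ small in terms of $R$. Then take $\Lambda$ so large that all intervals of length $1/\Lambda$ are $\Lambda$-short for the normalized path. By Lemma \ref{lem:M}, the solution map is a contraction of the ball of radius $R$ among controlled paths with continuous base point. Normalizing with $\eps\le1$ does not increase the norm of a given solution, so the same argument proves uniqueness.

For the last claim, freeze $t$ and let $J(x)$ be the jet with base point $x$ and coefficients $G_w(x)$. The operator $\partial_j$ defined by $(\partial_jY)^w=Y^{jw}$ is a derivation of the shuffle product, and $\partial_jJ(x)=DJ(x)G_j(x)$. Hence $G_i(J(x))^{jw}=D_x[G_i(J(x))^w]\,G_j(x)$, and by induction $G_i(J(x))^w=G_{wi}(x)$. Since $u^{wi}=G_i(u)^w$ depends only on components of length at most $|w|$, a second induction gives $u=J(u^\emptyset)$.
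\end{proof}

\section{The rough Gronwall inequality}\label{sec:gron}

We consider three growth conditions, each in addition to (G1).
\begin{itemize}
\item[\bf(G2)] For $1\le|w|\le n$ we have $\|G_w(t,x)\|_{|w|}\le C(1+\|x\|_0)$. Moreover, for $1\le l\le n+1-|w|$,
\[
\|G_w(t,x)-G_w(s,y)\|_{l+|w|}\le C\big(\|x-y\|_l+|t-s|^{n\sigma}(1+\|x\|_l)\big).
\]
\item[\bf(Gb)] The bounds in (G1) hold globally on each $V_l$.
\item[\bf(Ga)] $G_i(t,x)=B_i(t)x+g_i(t)$, and there is $\kappa\in[0,\sigma]$ such that $B_i$ and $g_i$ are $n\sigma$-H\"older with values in $\cL(V_l,E_{\alpha-l\sigma-\kappa})$, $0\le l\le n$, and in $E_{\alpha-\kappa}$ respectively.
\end{itemize}
Both (Gb) and (Ga) imply (G2). For $n=2$, (G2) is a time-dependent form of the non-explosion condition of \cite{HN}.

\begin{remark}\label{rem:dict}
Suppose that $G$ satisfies the hypothesis on the diffusion coefficient in \cite{BGS}, with H\"older exponent $\gamma_0\in(1/3,1/2]$ and loss $\sigma_0<\gamma_0$. Then (Gb) holds with $\sigma=\gamma_0$ and $n=2$. On the complex interpolation scales used there, multilinear interpolation shows that it also holds for every $\sigma\in(\max\{\sigma_0,1/3\},\gamma_0)$.
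\end{remark}

We shall use the following partition repeatedly. Let $\eps\in(0,1]$, and let $\Lambda$ be an integer with
\begin{equation}\label{Lambda}
\Lambda\ge\max\{\Lambda_0,\ \eps^{-1/(\gamma-\sigma)}N_\sigma\}.
\end{equation}
Add the points $j/\Lambda$ to a partition realizing $N_\sigma$. This cuts $[0,1]$ into at most $2\Lambda$ intervals, each of which is $\Lambda$-short for the $\eps$-normalized path.

\subsection{The mild Gronwall lemma}
The first step is a composition estimate which is linear in the solution. For $n=2$ it is due to \cite{HN}. For general $n$ we adapt the geodesic argument for Euler expansions in \cite[Chapter 10]{FV}.

\begin{lemma}\label{lem:lin}
Assume {\rm(G1)} and {\rm(G2)}. Let $u$ solve the $\eps$-normalized equation on a short interval, with $\eps\le1$. Then $\tn{\eps G(\cdot,u)}'_1\le C\eps(1+\tn u_1)$.
\end{lemma}

\begin{proof}
Write $G$ for the normalized coefficient. It satisfies (G2) with constant $C\eps$, which gives the supremum bounds at once.

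Fix $s<t$ and freeze the time argument of $G$ at $s$. Put $x=u_s$, $\rho=\tau^\sigma$ and $a=\eps(1+\|x\|_0)$. There is a path $\xi:[0,1]\to\R^d$ with $|\dot\xi|\le C\rho$ whose signature $g(r)$ agrees at $r=1$ with $\X_{st}$ up to level $n-1$. For $n\le2$ it is a straight line. For $n\ge3$ it exists by Chow's theorem and the equivalence of homogeneous norms \cite[Section 7.5]{FV}. Let $x_m(r)=x+\sum_{1\le|v|\le m}G_v(x)g^v(r)\in V_m$. We claim that, for $w\ne\emptyset$ and $|w|+m\le n$,
\begin{equation}\label{euler}
\Big\|G_w(x_m(r))-\sum_{|v|\le m}G_{vw}(x)g^v(r)\Big\|_{|w|+m+1}\le Ca\rho^{m+1}.
\end{equation}
For $m=0$ the left side vanishes. Let $m\ge1$ and assume the claim for $m-1$. We have $\|x_m-x_{m-1}\|_m\le Ca\rho^m$. So (G2) and the induction hypothesis give, for $|w'|+m\le n+1$,
\begin{equation}\label{euler2}
\Big\|G_{w'}(x_m)-\sum_{|v|<m}G_{vw'}(x)g^v\Big\|_{|w'|+m}\le Ca\rho^m.
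\end{equation}
Since $\dot g^{vi}=g^v\dot\xi^i$, the case $w'=i$ shows that $\dot x_m=\sum_iG_i(x_m)\dot\xi^i+O(a\rho^{m+1})$ in $V_{m+1}$. The derivative of $G_w:V_{m+1}\to V_{m+1+|w|}$ is bounded. Therefore
\[
\frac{\dd}{\dd r}G_w(x_m)=\sum_iG_{iw}(x_m)\dot\xi^i+O(a\rho^{m+1})\quad\text{in }V_{|w|+m+1}.
\]
Inserting \eqref{euler2} with $w'=iw$ and integrating proves \eqref{euler}.

Now let $|w|<l\le n$ and $m=l-|w|-1$. Then $u_t-x_m(1)=R^{\emptyset,m+1}_{st}(u)$, so (G2) gives
\[
\|G_{wi}(t,u_t)-G_{wi}(s,x_m(1))\|_{l+1}\le C\eps(1+\tn u_1)\rho^{m+1}.
\]
Together with \eqref{euler} for the word $wi$, this is the required bound on $R^{w,l}_{st}(G_i(\cdot,u))$.
\end{proof}

\begin{theorem}[Mild rough Gronwall inequality]\label{thm:gronwall}
Assume {\rm(A), (F), (G1)} and {\rm(G2)}. Then \eqref{eq} has a unique solution on $[0,1]$, and
\begin{equation}\label{gr1}
\tn u_{1,[0,1]}\le e^{CN_\sigma}(1+|u_0|_\alpha).
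\end{equation}
If {\rm(Gb)} holds, then
\begin{equation}\label{gr2}
\sup_t|u_t|_\alpha\le C\big(|u_0|_\alpha+N_\sigma^{1-\sigma}\big),\qquad\tn u_{1,[0,1]}\le CN_\sigma^{2n+2}(1+|u_0|_\alpha).
\end{equation}
\end{theorem}

\begin{proof}
Normalize with a small $\eps$ and let $\Lambda$ satisfy \eqref{Lambda}. Let $I=[a,b]$ be $\Lambda$-short. By Lemmas \ref{lem:M} and \ref{lem:lin}, any solution on $I$ satisfies $\langle u\rangle_1\le C(1+\|u_a\|_0)+(C\eps+\frac14)\langle u\rangle_1$. So, for $\eps$ below a fixed constant,
\begin{equation}\label{step}
\tn u_{1,I}\le C(1+\|u_a\|_0),
\end{equation}
where $C$ depends on neither $\eps$ nor $\Lambda$. Fix $\eps$ and take the least admissible $\Lambda$, so that $\Lambda\le CN_\sigma$. Iterating \eqref{step} at most $2\Lambda$ times bounds the solution on its interval of existence. Hence it is global by Theorem \ref{thm:loc}, and \eqref{concat} gives \eqref{gr1}.

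Now assume (Gb), let $\eps$ and $\Lambda$ again be free subject to \eqref{Lambda}, and put $L=\sup_t\|u_t\|_0$. Fix $t$, and let $(t_k)$ be our partition cut off at $t$. Write $\ell_k=t_{k+1}-t_k$ and $d_k=t-t_k\ge\ell_k$. The rough integral over $[0,t]$ equals
\[
\sum_kU_{t,t_k}\Xi_{t_kt_{k+1}}+\sum_kU_{t,t_{k+1}}\cR_{t_kt_{k+1}}.
\]

In the first sum, each $G_w$ is bounded in $V_{|w|}$, and $\Lambda^{\gamma-\sigma}\ell_k^\gamma d_k^{-\sigma}\le1$. By (A) and H\"older's inequality, its $V_0$-norm is at most
\[
C\sum_k\Lambda^{\gamma-\sigma}\ell_k^\gamma d_k^{-\sigma}\le C\Lambda^{\gamma-\sigma}(2\Lambda)^{1-\gamma}\Big(\sum_k\ell_kd_k^{-\sigma/\gamma}\Big)^\gamma\le C\Lambda^{1-\sigma}.
\]
The last step holds because $\sum_k\ell_kd_k^{-\sigma/\gamma}\le\int_0^1r^{-\sigma/\gamma}\,\dd r$.

For the second sum put $p=(n+1)\sigma>1$. Use Lemma \ref{lem:sew} with $l=0$ if $d_k\le2\ell_k$, and with $l=n+1$ otherwise. By Lemma \ref{lem:lin} and \eqref{step}, the $k$-th term has $V_0$-norm at most
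\[
C\eps(1+L)\,\omega(\ell_k)(\ell_k/d_k)^p\le C\eps(1+L)\,\ell_k\chi(d_k),\qquad\chi(r)=r^{-1}\min\{(\Lambda r)^{\gamma-\sigma},(\Lambda r)^{1-p}\}.
\]
The function $\chi$ is decreasing, so $\sum_k\ell_k\chi(d_k)\le\int_0^\infty\chi=(\gamma-\sigma)^{-1}+(p-1)^{-1}$. Altogether,
\[
\|u_t\|_0\le C\big(\|u_0\|_0+\Lambda^{1-\sigma}+\eps L\big)+C\int_0^t(t-r)^{-\delta}\|u_r\|_0\,\dd r.
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Hen} removes the integral at the cost of a constant factor. For small $\eps$ we can then absorb $\eps L$, and we obtain
\begin{equation}\label{Lbound}
L\le C(\|u_0\|_0+\Lambda^{1-\sigma}),
\end{equation}
with $C$ independent of $\eps$ and $\Lambda$. Taking $\Lambda\le CN_\sigma$ proves the first bound in \eqref{gr2}. The second follows from \eqref{step} and \eqref{concat}.
\end{proof}

\subsection{The linearized equation}
If $F(t,\cdot)$ is Fr\'echet differentiable, the linearization along a solution $u$ is
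\begin{equation}\label{lin}
\dd v_t=[A(t)v_t+DF(t,u_t)v_t]\,\dd t+DG(t,u_t)v_t\,\dd\X_t.
\end{equation}
We write $\psi_{t,s}:v_s\mapsto v_t$ for its solution operator, the Jacobian.

The next lemma is the Landau--Kolmogorov inequality mentioned in the introduction. Its proof is the classical dyadic argument for H\"older--Zygmund spaces. The point is that only the weak norm $\|\cdot\|_n$ appears on the right.

\begin{lemma}\label{lem:LK}
Assume {\rm(Gb)} and let $1\le k\le l<n$. For $x,x',y_1,\dots,y_k\in V_l$,
\begin{align*}
\|D^kG_i(t,x)[y_1,\dots,y_k]\|_{l+1}&\le C\textstyle\prod_j\|y_j\|_n,\\
\|(D^kG_i(t,x')-D^kG_i(t,x))[y_1,\dots,y_k]\|_{l+1}&\le C\|x'-x\|_n^{l/n}\textstyle\prod_j\|y_j\|_n.
\end{align*}
\end{lemma}

\begin{proof}
By density we may assume that all vectors lie in $V_0$. We may also assume that $x'=x+ry_0$ with $r>0$, and that $\|y_j\|_n=1$ for $0\le j\le k$. Define $\Phi(\xi)=G_i(t,x+\sum_{j=0}^k\xi_jy_j)$ on $\R^{k+1}$. This is a $C^n$ map into $V_1$ with $\|\Phi\|_1\le C$. As a map into $V_{n+1}$, its $n$-th derivative is Lipschitz with constant $C$.

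Choose $\phi\in C_c^\infty(\R^{k+1})$ with integral one and with vanishing moments of orders $1,\dots,n$. Let $\phi_j=2^{j(k+1)}\phi(2^j\cdot)$. Put $\Delta_0=\phi_0*\Phi$ and $\Delta_j=(\phi_j-\phi_{j-1})*\Phi$ for $j\ge1$. For a multi-index $\nu$ with $|\nu|\le k+1$, boundedness and Taylor's formula give, respectively,
\[
\|\partial^\nu\Delta_j\|_1\le C2^{j|\nu|},\qquad\|\partial^\nu\Delta_j\|_{n+1}\le C2^{j(|\nu|-n-1)}.
\]
The interpolation inequality with weights $1-l/n$ and $l/n$ yields $\|\partial^\nu\Delta_j\|_{l+1}\le C2^{j(|\nu|-l-l/n)}$.

Now $\partial_1\cdots\partial_k\Phi=\sum_j\partial_1\cdots\partial_k\Delta_j$. Since $k\le l$, its $V_{l+1}$-norm is at most $C\sum_j2^{-jl/n}$. Its increment between $0$ and $(r,0,\dots,0)$ is at most $C\sum_j2^{-jl/n}\min\{1,2^jr\}\le Cr^{l/n}$.
\end{proof}

\begin{lemma}\label{lem:tame}
Assume {\rm(Gb)}. Let $Y$ be controlled on a $\Lambda$-short interval, and suppose that
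\[
\|Y^w_t\|_{|w|}\le M\quad(w\ne\emptyset),\qquad\|R^{w,n}_{st}(Y)\|_n\le M\Lambda^{n\sigma}\tau^{(n-|w|)\sigma}\quad(|w|<n).
\]
Then $DG_i(\cdot,Y)$ is $(\Lambda,C_M)$-tame.
\end{lemma}

\begin{proof}
The supremum bounds follow from (Gb). Changing the time argument costs $C_M\tau^{n\sigma}$. So fix $s<t$ and $1\le l\le n$, and consider $f=DG_i(s,\cdot):V_l\to\cL(V_l,V_{l+1})$. For $l=n$ the remainder bound is Lemma \ref{lem:comp} with $\rho=\tau^\sigma$ and $a=M\Lambda^{n\sigma}$.

Let $l<n$, and put $P=\sum_{l\le|v|<n}Y^v_sX^v_{st}$. By (A),
\[
\|U_{t,s}P\|_l\le C_M\tau^{l\sigma},\qquad\|P-U_{t,s}P\|_n\le C_M\tau^{n\sigma}.
\]
Truncate $Y_s$ and $Y_t$ to order $l$. Let $\tilde Y$ be the jet obtained from $\Gamma_{\X_{st}}Y_s$ by adding $U_{t,s}P$ to its base point. Lemma \ref{lem:comp} in $V_l$ gives
\[
\|f(\tilde Y)^w-(\Gamma_{\X_{st}}f(Y_s))^w\|_{\cL(V_l,V_{l+1})}\le C_M\tau^{(l-|w|)\sigma}.
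\]
It remains to compare $\tilde Y$ with $Y_t$, which we do in $V_n$. We have
\[
Y_t^\emptyset-\tilde Y^\emptyset=R_{st}^{\emptyset,n}(Y)+P-U_{t,s}P,\qquad
Y^w_t-\tilde Y^w=R^{w,n}_{st}(Y)+\sum_{l\le|vw|<n}Y_s^{vw}X_{st}^v\quad(w\ne\emptyset).
\]
The first difference has $V_n$-norm at most $C_M(\Lambda\tau)^{n\sigma}$. Since $\Lambda\tau\le1$, the second has $V_n$-norm at most $C_M\Lambda^{l\sigma}\tau^{(l-|w|)\sigma}$. For $|w|<l$, the component $f(\cdot)^w$ involves only $D^kG_i$ with $1\le k\le l$. So Lemma \ref{lem:LK} gives
\[
\|f(Y_t)^w-f(\tilde Y)^w\|_{\cL(V_l,V_{l+1})}\le C_M\Big(\|Y_t^\emptyset-\tilde Y^\emptyset\|_n^{l/n}+\max_{1\le|v|\le|w|}\|Y_t^v-\tilde Y^v\|_n\Big).
\]
Both terms on the right are at most $C_M\Lambda^{l\sigma}\tau^{(l-|w|)\sigma}$.
\end{proof}

\begin{theorem}[Gronwall inequality for the linearization]\label{thm:jac}
Assume {\rm(A), (F)} and {\rm(Gb)}. Let $u,\tilde u$ be solutions with $|u_0|_\alpha,|\tilde u_0|_\alpha\le R$, and put
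\[
Q=\exp\big(C(N_\sigma+R^{1/(n\sigma)})\big).
\]
Then $\tn{u-\tilde u}_{1,[0,1]}\le Q|u_0-\tilde u_0|_\alpha$. If $F(t,\cdot)$ is differentiable, then for every $s$ and $v_s\in E_\alpha$ equation \eqref{lin} has a unique solution on $[s,1]$, and $\tn v_{1,[s,1]}\le Q|v_s|_\alpha$.
\end{theorem}

\begin{proof}
Normalize with a small $\eps$, and let $\Lambda\ge R^{1/(n\sigma)}$ satisfy \eqref{Lambda}. Since $1-\sigma<n\sigma$, estimates \eqref{Lbound} and \eqref{step} give $\tn u_{1,I}\le C\Lambda^{n\sigma}$ on every $\Lambda$-short interval $I=[a,b]$. The coefficients $\eps^{|w|}G_w(t,u_t)$ of $u$ are bounded in $V_{|w|}$. The same holds for $\tilde u$. Hence all convex combinations of $u$ and $\tilde u$ satisfy the hypotheses of Lemma \ref{lem:tame}, with $M$ independent of $\eps$ and $\Lambda$.

By \eqref{mvt}, the difference $v=u-\tilde u$ satisfies $v=\cM(v_a,f,Bv)$ on $I$. Here $B$ is $(\Lambda,C\eps)$-tame and $|f_t|_{\alpha-\delta}\le C_F\|v_t\|_0$. Equation \eqref{lin} has the same form. Lemmas \ref{lem:prod} and \ref{lem:M}, now with $\lambda=\Lambda$, give
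\[
\langle\cM(v_a,f,Bv)\rangle_\Lambda\le C[v_a]_\Lambda+(C\eps+\tfrac14)\langle v\rangle_\Lambda.
\]
Fix $\eps$ with $C\eps\le1/4$. Then \eqref{lin} has a unique solution on $I$ by contraction. In both cases
\[
[v_b]_\Lambda\le\langle v\rangle_\Lambda\le2C[v_a]_\Lambda.
\]
We iterate over at most $2\Lambda$ intervals, keeping the same weighted norm throughout. The comparison $\|x\|_0\le[x]_\Lambda\le C\Lambda\|x\|_0$ is needed only at the beginning and at the end. The least admissible $\Lambda$ is at most $C(N_\sigma+R^{1/(n\sigma)})$, so \eqref{concat} completes the proof.
\end{proof}

For affine coefficients, only the actual loss $\kappa$ matters, including $\kappa=0$.

\begin{theorem}\label{thm:aff}
Assume {\rm(A), (F)} and {\rm(Ga)}. Then \eqref{gr1} holds with $N_\kappa$ in place of $N_\sigma$, and the conclusions of Theorem \ref{thm:jac} hold with $Q=e^{CN_\kappa}$ for all initial data.
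\end{theorem}

\begin{proof}
Let $\Lambda$ be the least integer with $\Lambda\ge\max\{\Lambda_0,\eps^{-1/(\gamma-\kappa)}N_\kappa\}$. Normalize with $\eps'=\eps\Lambda^{\sigma-\kappa}$. As before, $[0,1]$ splits into at most $2\Lambda$ intervals which are $\Lambda$-short. Renorm $V_l$ by
\[
\|x\|_l^\sharp=\inf\Big\{\sum_{j=0}^l\Lambda^{-(l-j)\sigma}\|x_j\|_j:\ x=\sum_{j=0}^lx_j\Big\}.
\]
Then $\|\cdot\|_0^\sharp=\|\cdot\|_0$, $\|\cdot\|_{l+1}^\sharp\le\Lambda^{-\sigma}\|\cdot\|_l^\sharp$, and $\|\cdot\|_l^\sharp\le\|\cdot\|_l\le C\Lambda^{l\sigma}\|\cdot\|_l^\sharp$.

For $\tau\le1/\Lambda$, the estimates (A) between the spaces $V_l$ hold in the new norms with constants independent of $\Lambda$. To estimate $U_{t,s}x$ at a level $l'\le l$, measure $U_{t,s}x_j$ in $V_{\min\{j,l'\}}$. To estimate $(U_{t,s}-\Id)x$ at a level $l'\ge l$, measure $(U_{t,s}-\Id)x_j$ in $V_{j+l'-l}$. The bounds on the drift integral persist because the new norms are smaller. So Lemmas \ref{lem:sew} and \ref{lem:M} hold in the new norms with $\lambda=1$.

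Splitting $y=U_{1/\Lambda,0}\,y+(\Id-U_{1/\Lambda,0})y$ gives $\|y\|^\sharp_{j+1}\le C\Lambda^{\kappa-\sigma}|y|_{\alpha-j\sigma-\kappa}$. It follows that, in the new norms, $\eps'B_i$ is $(1,C\eps)$-tame and $\tn{\eps'g_i}'_1\le C\eps$. For a fixed small $\eps$, Lemmas \ref{lem:prod} and \ref{lem:M} give on each short interval $[a,b]$
\[
\langle u\rangle_1\le C(1+\|u_a\|_0),\qquad\langle v\rangle_1\le C\|v_a\|_0,
\]
where $v$ is a difference of solutions or a solution of \eqref{lin}. We iterate as before. Returning to the original norms and normalization costs only a power of $\Lambda$.
\end{proof}

\section{An application. Integrable bounds for Gaussian noise}\label{sec:gauss}

\subsection{The Cameron--Martin space}
Let $X$ be a continuous centered Gaussian process on its canonical space, with Cameron--Martin space $\cH$. We write $T_h$ for the translation of a rough path by $h$.
\begin{itemize}
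\item[\bf(N)] There are $H>\gamma$ and $m\ge1$ with $1/q:=H+1/m\in(1-\gamma,1]$ such that, for all $h\in\cH$ and all partitions $(t_k)$ of $[0,1]$,
\begin{equation}\label{CM}
\sum_k\Big(\frac{|h_{t_{k+1}}-h_{t_k}|}{(t_{k+1}-t_k)^H}\Big)^m\le C|h|_\cH^m.
\end{equation}
Moreover, $X$ has a geometric $\gamma$-H\"older lift $\X$, and there is a set of full measure on which $\X(\omega+h)=T_h\X(\omega)$ for all $h\in\cH$.
\end{itemize}

\begin{example}\label{ex:N}
The fBm with $H\in(1/4,1)$ satisfies (N) for all $\gamma<H$ close to $H$, with $1/q=\min\{H+1/2,1\}$. The lift and the translation identity are standard \cite[Chapter 15]{FV}. To check \eqref{CM}, consider one component, with increments $X_k$ and $h_k$ over a partition with lengths $\ell_k$. We have $|\sum c_kh_k|\le|h|_\cH\|\sum c_kX_k\|_{L^2}$.

If $H\le1/2$, the covariance matrix of $(X_k)$ has nonpositive off-diagonal entries and nonnegative row sums. Hence $\|\sum c_kX_k\|_{L^2}^2\le2\sum c_k^2\ell_k^{2H}$, and duality gives \eqref{CM} with $m=2$. If $H>1/2$, then $\|\sum c_kX_k\|_{L^2}\le C(\sum|c_k|^{1/H}\ell_k)^H$ by \cite{MMV}, and duality gives \eqref{CM} with $m=1/(1-H)$.

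For $H<1/2$, condition \eqref{CM} with $m=2$ also holds whenever $\cH$ embeds into $W^{H+1/2,2}$. Indeed, the Besov--H\"older embedding \cite[Corollary A.2]{FV} gives
\[
\frac{|h_t-h_s|^2}{\tau^{2H}}\le C\iint_{[s,t]^2}\frac{|h_a-h_b|^2}{|a-b|^{2+2H}}\,\dd a\,\dd b.
\]
This covers the Volterra processes for which such an embedding is proved in \cite[Section 3.4]{BGS}.
\end{example}

\begin{proposition}\label{prop:tail}
Assume {\rm(N)}, let $0\le\kappa<\gamma$, and put $\vartheta(\kappa)=2(1/q-\kappa)$. Then there are $c,C>0$ such that $\PP(N_\kappa>x)\le C\exp(-cx^{\vartheta(\kappa)})$ for all $x>0$.
\end{proposition}

\begin{proof}
Choose $R$ such that the set $\mathcal A$ of paths which satisfy $\|\X(\omega)\|_\gamma\le R$ and the translation identity has probability at least $1/2$. Let $\omega\in\mathcal A$ and $|h|_\cH\le r$. Let $\varpi(s,t)$ be the supremum of the sum in \eqref{CM} over partitions of $[s,t]$. This function is superadditive, and H\"older's inequality gives $\|h\|_{q\text{-var};[s,t]}\le\tau^H\varpi(s,t)^{1/m}$.

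With $p=1/\gamma$ we have $1/p+1/q>1$. In this case translation satisfies
\[
\|T_h\mathbf x\|_{p\text{-var};[s,t]}\le C\big(\|\mathbf x\|_{p\text{-var};[s,t]}+\|h\|_{q\text{-var};[s,t]}\big)
\]
by \cite[Theorem 9.33]{FV}. Therefore
\begin{equation}\label{transl}
|X^w_{st}(\omega+h)|^{1/|w|}\le C\big(R\tau^\gamma+\tau^H\varpi(s,t)^{1/m}\big).
\end{equation}

Given an integer $M$, cut $[0,1]$ at the points $j/M$ and $\inf\{t:\varpi(0,t)\ge j\varpi(0,1)/M\}$, for $0<j<M$. This yields at most $2M$ intervals $I$ of length at most $1/M$. For $s<t$ in the interior of one of them, $\varpi(s,t)\le Cr^m/M$. By \eqref{transl} and the continuity of $\X$,
\[
\|\X(\omega+h)\|_{\gamma;I}\le C(R+M^{\gamma-1/q}r).
\]
This is at most $(2M)^{\gamma-\kappa}$ as soon as $M\ge C_R(1+r)^{1/(1/q-\kappa)}$. Thus $N_\kappa\le C_R(1+r)^{2/\vartheta(\kappa)}$ on the set $\mathcal A+\{|h|_\cH\le r\}$. By Borell's inequality \cite[Chapter 11]{FH}, this set has inner measure at least $1-e^{-r^2/2}$.
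\end{proof}

\subsection{Moments of the solution and of the Jacobian}
Combining Proposition \ref{prop:tail} with Theorems \ref{thm:gronwall}, \ref{thm:jac} and \ref{thm:aff} gives the following result. Statements about $\psi$ presuppose that $F(t,\cdot)$ is differentiable.

\begin{theorem}\label{thm:mom}
Assume {\rm(A), (F), (G1), (G2)} and {\rm(N)}. Let $\vartheta=\vartheta(\sigma)$, or $\vartheta=\vartheta(\kappa)$ under {\rm(Ga)}. For every $R>0$ there is a random variable $Q\ge1$ with
\[
\PP(\log Q>x)\le C_R\exp(-c_Rx^\vartheta)
\]
such that the following hold simultaneously for all $|u_0|_\alpha\le R$.
\begin{enumerate}
\item $\tn u_{1,[0,1]}\le Q$.
\item Under {\rm(Gb)} or {\rm(Ga)}, we have $\sup_{s\le t}\|\psi_{t,s}\|_{\cL(E_\alpha)}\le Q$, and the solution map is $Q$-Lipschitz on this ball.
\item Under {\rm(Gb)}, we have $\sup_t|u_t|_\alpha\le C_R(1+\log Q)^{1-\sigma}$ and $\tn u_{1,[0,1]}\le C_R(1+\log Q)^{2n+2}$.
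\end{enumerate}
If $\vartheta>1$, then $Q$ has moments of all orders. For fBm with $H\in(1/4,1)$ and $\sigma<H$, we have $\vartheta(\sigma)=\min\{1+2H,2\}-2\sigma$. This exceeds $1$ exactly when $\sigma<1/2$.
\end{theorem}

\begin{corollary}\label{cor:BGS}
Let $X$ be an fBm with $H\in(1/3,1/2]$. Let $A,F,G$ satisfy the hypotheses of \cite[Corollary 4.6]{BGS} with H\"older exponent $\gamma_0\in(1/3,H)$ and any loss $\sigma_0<\gamma_0$. Then the controlled rough path norms of the solution and of its linearization have moments of all orders, uniformly over bounded sets of initial data.
\end{corollary}

\begin{proof}
Take $\sigma=\gamma_0$ and $\gamma\in(\gamma_0,H)$ in Remark \ref{rem:dict}. Then $\vartheta=1+2(H-\gamma_0)>1$, and Theorems \ref{thm:gronwall} and \ref{thm:jac} and Proposition \ref{prop:tail} apply.
\end{proof}

\begin{remark}
Theorem \ref{thm:jac} is pathwise. Along a stationary point $Y$ it gives
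\[
\sup_{s\le t\le1}\log^+\|\psi_{t,s}\|_{\cL(E_\alpha)}\le C\big(N_\sigma+|Y|_\alpha^{1/(n\sigma)}\big).
\]
Under (N) and (Gb), the integrability conditions for the multiplicative ergodic theorem in \cite[Section 5.2]{BGS} therefore need only $\E|Y|_\alpha^{1/(n\sigma)}<\infty$, instead of all moments of $Y$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Optimality of the exponent}
Let $E_\beta$ be the Hilbert space of sequences $(y_k)_{k\ge0}$ in $\R^2$ with $|y|_\beta^2=\sum_k2^{2k\beta}|y_k|^2<\infty$. Take $\alpha=0$, $d=2$ and $F=0$. For $2\times2$ matrices $B_1,B_2$ and $e_2=(0,1)$, put
\begin{equation}\label{model}
(Ay)_k=-2^ky_k,\qquad(G_iy)_k=2^{k\kappa}B_iy_k,\qquad(u_0)_k=2^{-k}e_2.
\end{equation}
Then (A) and (Ga) hold for every $\sigma>0$ with $\kappa\le\sigma<\gamma$.

\begin{theorem}\label{thm:sharp}
Let $X$ be a two-dimensional fBm with $H\in(1/4,1)$. Let $0\le\kappa<H$ and $\vartheta=\min\{1+2H,2\}-2\kappa$. There are $B_1,B_2$ such that the solution of \eqref{eq} with the data \eqref{model} satisfies
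\[
e^{-Cx^\vartheta}\le\PP(\log|u_1|_0>x)\le e^{-cx^\vartheta}\qquad\text{for all large }x.
\]
The same holds for $\log\|\psi_{1,0}\|_{\cL(E_0)}$. In particular, if $1/2\le\kappa<H$, then neither the solution nor the Jacobian has moments of all orders.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{thm:mom}. Since $u_1=\psi_{1,0}u_0$, it suffices to bound $u_1$ from below.

Write $\lambda=2^k$. Projecting the expansion of Lemma \ref{lem:sew} onto the $k$-th block shows that $(u_t)_k=\lambda^{-1}e^{-\lambda t}\Psi_te_2$. Here $\Psi$ solves the rough differential equation
\[
\dd\Psi=\lambda^\kappa(B_1\Psi\,\dd\X^1+B_2\Psi\,\dd\X^2),\qquad\Psi_0=\Id.
\]
It is enough to prove that, for large $k$,
\begin{equation}\label{goal}
\PP(|\Psi_1e_2|\ge e^{4\lambda})\ge\exp(-C\lambda^\vartheta).
\end{equation}
Indeed, on this event $\log|u_1|_0\ge2\lambda$, and we can choose $\lambda\in[x,2x)$.

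If $H\ge1/2$, take $B_1=\Id$ and $B_2=0$. Then $\Psi_1=\exp(\lambda^\kappa X_1^1)\Id$, and \eqref{goal} is the Gaussian lower bound for the event $X^1_1\ge4\lambda^{1-\kappa}$.

If $H<1/2$, take $B_1=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $B_2=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Let $\phi:[0,1]\to\R^2$ be smooth and zero near $0$ and $1$, and let it run once counterclockwise around the square $[0,3]^2$. The equation $\dd\Psi=\sum_iB_i\Psi\,\dd\phi^i$ has the time-one map
\[
M=e^{-3B_2}e^{-3B_1}e^{3B_2}e^{3B_1}=\begin{pmatrix}-8&-27\\27&91\end{pmatrix}.
\]
Suppose that every entry of $M'$ is within $1$ of the corresponding entry of $M$. If $|y_1|\le y_2$, then $(M'y)_2\ge62y_2$ and $|(M'y)_1|\le37y_2$. So $M'$ preserves the cone $\{|y_1|\le y_2\}$, and on it multiplies the second coordinate by at least $62>e^4$.

Put $h_t=\lambda^{-\kappa}\phi(\lambda t\bmod1)$ on $[0,1]$, and extend $h$ by zero. The spectral representation of fBm and H\"older's inequality give
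\[
|h|_\cH^2\le C\int|\xi|^{1+2H}|\hat h(\xi)|^2\,\dd\xi\le C\|h\|_{L^2}^{1-2H}\|\dot h\|_{L^2}^{1+2H}\le C\lambda^\vartheta.
\]
Choose $\gamma\in(\kappa,H)$ close to $H$, and let $\omega\in\mathcal A$, with $\mathcal A$ as in the proof of Proposition \ref{prop:tail}. Restrict $\X(\omega+h)$ to $[j/\lambda,(j+1)/\lambda]$, rescale time to $[0,1]$, and dilate by $\lambda^\kappa$. The result is $T_\phi\mathbf Y$ for a rough path with $\|\mathbf Y\|_\gamma\le R\lambda^{\kappa-\gamma}$. Translation and the solution map of a linear rough differential equation are continuous \cite[Chapters 9 and 10]{FV}. Hence, for large $k$, all $\lambda$ transition matrices are entrywise within $1$ of $M$, uniformly in $\omega\in\mathcal A$. So $|\Psi_1e_2|\ge62^\lambda$ on $\mathcal A+h$.

Let $\zeta$ be the Gaussian variable associated with $h$, which has variance $|h|_\cH^2$. Then $\PP(\zeta>2|h|_\cH)\le1/4$, and the Cameron--Martin formula gives
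\[
\PP(\mathcal A+h)=\E\big[\mathbf 1_{\mathcal A}\,e^{-\zeta-|h|_\cH^2/2}\big]\ge\tfrac14e^{-2|h|_\cH-|h|_\cH^2/2}.
\]
This proves \eqref{goal}. Finally, $\kappa\ge1/2$ means $\vartheta\le1$, and then the lower tail rules out large moments.
\end{proof}

\begin{remark}
The deterministic rate is optimal as well, for all $0\le\kappa<\gamma$. Drive the second example by $h$ itself. Cutting $[0,1]$ into periods shows that $N_\kappa\le C\lambda$, whereas $\log|u_1|_0\ge2\lambda$. So $e^{CN_\sigma}$ in \eqref{gr1} and $e^{CN_\kappa}$ in Theorem \ref{thm:aff} cannot be replaced by subexponential functions.
\end{remark}

\subsection{Bounded diffusion coefficients}

\begin{remark}\label{rem:smooth}
Suppose that (A) and (Gb) hold for arbitrarily small $\sigma>0$, as they do for smooth bounded coefficients without loss of regularity. For fBm, Theorem \ref{thm:mom} then gives every tail exponent below $\min\{1+2H,2\}$ for $\log\|\psi\|$. No exponent above this value is possible. To see this, take $E_\beta=\R^2$, $A=F=0$, and $G_i\in C_c^\infty$ equal to $x\mapsto B_ix$ near the origin. The Jacobian at $u_0=0$ is then the matrix $\Psi$ above with $\kappa=0$. We leave open the exact exponent in the class (Gb) for a fixed $\sigma$.
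\end{remark}

\begin{example}
The bound on the Jacobian cannot be polynomial in the initial datum. Let $H<1/2$, $d=1$, $E_\beta=\R^3$ and $A=0$, and put
\[
F(x,y,z)=(0,x,0),\qquad G(x,y,z)=(0,0,\sin y\sin z).
\]
The solution starting from $(x,0,0)$ is $(x,xt,0)$. One entry of its Jacobian is $\exp\int_0^1\sin(xt)\,\dd X_t$. The exponent is Gaussian with variance $c_H\int|\xi|^{1-2H}|\hat f(\xi)|^2\,\dd\xi$, where $f=\sin(x\,\cdot)\mathbf 1_{[0,1]}$. For large $x$, $|\hat f|$ is bounded below on $[x-1,x+1]$. Hence $\E\|\psi_{1,0}\|\ge\exp(cx^{1-2H})$. If $x$ is lognormal and independent of $X$, then the initial datum has all moments, but the Jacobian is not integrable.
\end{example}

\end{document}
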